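\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Good filtrations and the commutator formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a short proof of H. Li's construction and classification
of good filtrations of a vertex algebra. The construction is obtained by
using a single identity, an expansion of the commutator formula, three
times. The hypothesis on the generators is weakened to one that is
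necessary and sufficient, and generators of degree zero are allowed.
Complete proofs are also given for the vertex Poisson structure on the
associated graded space, for the PBW spanning property, and for the
existence of the canonical filtration of an $\N$-graded vertex algebra.
\end{abstract}

\section{Introduction}

An associative algebra with weighted generators is filtered by the spans
of the products of generators of bounded degree. If the commutator of any
two generators has degree less than the sum of their degrees, then the
associated graded space is a Poisson algebra and the ordered products
span. The standard example is the enveloping algebra of a Lie algebra.

The corresponding theory for vertex algebras is the central result of
Li's paper [Li1]. It has three parts. The graded space associated with a
good filtration is a vertex Poisson algebra ([Li1], Proposition 4.2).
Generators of positive degrees whose singular products lower the degree
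define a good filtration $E^U$, and every good filtration with $E_{-1}=0$
and $E_0=\C\vac$ is of this form ([Li1], Theorem 4.6). An $\N$-graded
vertex algebra with $V_{(0)}=\C\vac$ has a canonical good filtration
([Li1], Theorems 4.11 and 4.14). We regard the second part as the main
theorem, since the first is a verification of axioms and the third
depends on the second. All three are proved below. The results of [Li1]
on vertex Lie algebras, on extending brackets from generators and on
deformations are not treated here.

The spaces $E^U_n$ are spanned by words in the negative modes of the
generators, so it is not clear at the outset how a nonnegative mode acts
on them. In [Li1] the two estimates defining a good filtration are
therefore proved together, by induction on the sum of two degrees. That
induction divides into cases, one using the iterate formula and the other
the commutator formula. De Sole and Kac ([DK], Section 3) carry out a
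similar induction in a tensor algebra, using quasi-associativity and the
left and right Wick formulas; see also [BDK].

A second approach starts from the filtration $F^U$ by words in all modes.
Filtrations obtained from arbitrary generating sets, with a criterion for
commutativity of the associated graded algebra, appear in Section 3 of
[Li3] (see also [KL2]). Rosellen [R] uses the filtration generated by a
subspace, and in Section 4.4 he treats generating subspaces and the PBW
property by filtrations. These are the works closest to ours. On this
route one shows that $F^U$ respects all products, makes the associated
graded space a vertex algebra, proves that a vertex algebra with
commuting generators is commutative, and lifts a spanning set. We claim
no novelty for $F^U$, for testing commutativity on generators, or for the
lifting step.

Our contribution is to replace the first three of these steps by one
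identity, (\ref{ekey}) below, which records what happens when a mode is
moved through a word to the vacuum. Its first use shows that $F^U$
respects all products. Its second use gives the stronger estimate for
nonnegative modes of generators, and its third gives that estimate for
all vectors. These steps need only one induction, on the length of a
word, with no division into cases. They use neither the iterate formula
nor any other form of associativity, and no auxiliary vertex algebra is
constructed. The same tools give a short proof of the theorem of Karel
and Li [KL1] on $C_1(V)$, which is quoted in [Li1].

Section 2 lists the standard facts that we use. Section 3 contains the
vertex Poisson structure and the main theorem. Section 4 deals with
$\N$-graded vertex algebras.

\section{Vertex algebras and vertex Poisson algebras}

This section fixes the notation. Vector spaces are over $\C$, and
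$\N=\{0,1,2,\dots\}$.

Let $V$ be a vertex algebra with vacuum $\vac$. Write
$Y(a,x)=\sum_{j\in\Z}a_jx^{-j-1}$ and $\D a=a_{-2}\vac$. For $a,b\in V$
we have $a_jb=0$ for large $j$. Apart from this, we need only the
following standard identities ([B]; see [LL], Section 3.1), in which
$p,q\in\Z$ and $i\in\N$:
\begin{gather}
\vac_p=\delta_{p,-1},\qquad a_i\vac=0,\qquad
a_{-i-1}\vac=\frac{1}{i!}\D^ia,\label{evac}\\
[\D,a_p]=(\D a)_p=-p\,a_{p-1},\label{eD}\\
a_pb=\sum_{i\ge0}\frac{(-1)^{p+i+1}}{i!}\D^i(b_{p+i}a),\label{eskew}\\
[a_p,b_q]=\sum_{i\ge0}\binom{p}{i}(a_ib)_{p+q-i}.\label{ecomm}
\end{gather}
The last of these is the {\em commutator formula}.

\begin{de}\label{dvpa}
A {\em vertex Poisson algebra} ([FB]; cf. [K], [P]) is a unital
commutative associative algebra $A$ with a derivation $\partial$ and
bilinear products $(\alpha,\beta)\mapsto\alpha_p\beta$, $p\in\N$, subject
to the following conditions. First, $\alpha_p\beta=0$ for large $p$, and
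$(\partial\alpha)_p=-p\,\alpha_{p-1}$ (read as $0$ for $p=0$). Second,
(\ref{eskew}) and (\ref{ecomm}) hold in $A$ for $p,q\in\N$, with
$\partial$ in place of $\D$. Third, every $\alpha_p$ is a derivation of
the associative product.
\end{de}

\section{Filtered vertex algebras}

In this section we first pass from a good filtration to a vertex Poisson
algebra, and then construct and classify good filtrations. The second
argument is independent of the first.

\begin{de}[{[Li1]}]
A {\em good filtration} of $V$ is an increasing sequence of subspaces
$E=\{E_n\}_{n\in\Z}$ with union $V$, such that $\vac\in E_0$ and, for
$a\in E_m$ and $b\in E_n$,
\begin{equation}\label{egood}
a_jb\in E_{m+n}\quad(j\in\Z),\qquad a_jb\in E_{m+n-1}\quad(j\ge0).
\end{equation}
\end{de}

Set $\gr_EV=\coprod_{n\in\Z}E_n/E_{n-1}$, and let
$\sigma_n:E_n\to E_n/E_{n-1}$ be the quotient map. The next result is
Proposition 4.2 of [Li1] (cf. [Li2]), and its proof is included for
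completeness. We read all the axioms in three variables from the
commutator formula. The splitting of that formula into three cases comes
from the description of vertex algebras in [BK], as presented in the
introduction of [R].

\begin{prop}\label{pgr}
For any good filtration $E$, the space $\gr_EV$ is a vertex Poisson
algebra with identity $\sigma_0(\vac)$ and operations
\begin{gather*}
\sigma_m(a)\sigma_n(b)=\sigma_{m+n}(a_{-1}b),\qquad
\partial\sigma_m(a)=\sigma_m(\D a),\\
\sigma_m(a)_p\,\sigma_n(b)=\sigma_{m+n-1}(a_pb)\qquad(p\ge0).
\end{gather*}
\end{prop}

\begin{proof}
The operations are well defined by (\ref{egood}), which also gives
$\D E_m\subset E_m$ because $\vac\in E_0$. The unit law, the derivation
property of $\partial$, the formula for $(\partial\alpha)_p$ and skew
symmetry are the term-by-term images of (\ref{evac})--(\ref{eskew}).
The vanishing of $\alpha_p\beta$ for large $p$ is inherited from $V$.

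Let $\alpha=\sigma_l(a)$, $\beta=\sigma_m(b)$, $\gamma=\sigma_n(c)$ and
$N=l+m+n$. In the identity
\[
a_pb_qc-b_qa_pc=\sum_{i\ge0}\binom{p}{i}(a_ib)_{p+q-i}c,
\]
the $i$th summand lies in $E_{N-1}$, and it lies in $E_{N-2}$ if
$i\le p+q$.

For $p=q=-1$, applying $\sigma_N$ gives
$\alpha(\beta\gamma)=\beta(\alpha\gamma)$. With $\gamma=1$ this is
commutativity, and then
$\alpha(\beta\gamma)=\alpha(\gamma\beta)=\gamma(\alpha\beta)
=(\alpha\beta)\gamma$.
For $p\ge0$ and $q=-1$, apply $\sigma_{N-1}$. Only the summand $i=p$
survives, so
$\alpha_p(\beta\gamma)-\beta(\alpha_p\gamma)=(\alpha_p\beta)\gamma$.
For $p,q\ge0$, only $i\le p$ contributes, and applying $\sigma_{N-2}$
gives (\ref{ecomm}) in $\gr_EV$.
\end{proof}

We turn to the construction of good filtrations.

\begin{de}
Let $U=\{U_m\}_{m\in\Z}$ be any family of subspaces of $V$. A
{\em generator} is a vector $u\in U_m$ taken together with the index $m$,
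which is its {\em degree} $|u|$. A {\em word} is an expression
\begin{equation}\label{eword}
b=u^{(1)}_{k_1}\cdots u^{(r)}_{k_r}\vac\qquad(r\ge0,\ k_s\in\Z)
\end{equation}
in generators $u^{(s)}$. It has {\em length} $r$ and {\em degree}
$|b|=|u^{(1)}|+\cdots+|u^{(r)}|$, and it is {\em negative} if all
$k_s<0$. For $n\in\Z$ set
\begin{align*}
F^U_n&=\operatorname{span}\{\text{words of degree}\le n\},\\
E^U_n&=\operatorname{span}\{\text{negative words of degree}\le n\}.
\end{align*}
We say that $U$ {\em generates} $V$ if the words span $V$, and that it
{\em strongly generates} $V$ if the negative words do.
\end{de}

Write $F_n=F^U_n$. By definition, for any generator $u$ and $k\in\Z$,
\begin{equation}\label{eobvious}
\vac\in F_0,\qquad U_n\subset E^U_n\subset F_n\subset F_{n+1},\qquad
u_kF_n\subset F_{n+|u|}.
\end{equation}
Applying (\ref{egood}) to each mode of a word, we also have
\begin{equation}\label{emin}
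F^U_n\subset E_n\quad\text{for every good filtration $E$ with
$U_m\subset E_m$ for all $m$.}
\end{equation}

Let $b$ be the word (\ref{eword}), and let
$b^{(s)}=u^{(s+1)}_{k_{s+1}}\cdots u^{(r)}_{k_r}\vac$. For $a\in V$ and
$j\in\Z$, move $a_j$ to the right through $b$, evaluating each
$[u^{(s)}_{k_s},a_j]$ by (\ref{ecomm}). The result is the finite sum
\begin{equation}\label{ekey}
\begin{split}
a_jb={}&u^{(1)}_{k_1}\cdots u^{(r)}_{k_r}\,a_j\vac\\
&-\sum_{s=1}^{r}\sum_{i\ge0}\binom{k_s}{i}\,
u^{(1)}_{k_1}\cdots u^{(s-1)}_{k_{s-1}}\,
\bigl(u^{(s)}_ia\bigr)_{k_s+j-i}\,b^{(s)}.
\end{split}
\end{equation}
The first use of this identity requires no hypothesis on $U$.

\begin{lem}\label{lmult}
If $a\in F_m$, then $a_jF_n\subset F_{m+n}$ for all $j,n\in\Z$.
\end{lem}

\begin{proof}
By (\ref{eD}) and $\D\vac=0$, the operator $\D$ preserves $F_m$. Hence
$a_j\vac\in F_m$ by (\ref{evac}).

We prove $a_jb\in F_{m+|b|}$ by induction on the length of the word $b$,
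for all $m$, $a$ and $j$ at once. The first term on the right of
(\ref{ekey}) lies in $F_{m+|b|}$ by (\ref{eobvious}). In each other term,
$u^{(s)}_ia\in F_{m+|u^{(s)}|}$ and $b^{(s)}$ is shorter than $b$, so
\[
\bigl(u^{(s)}_ia\bigr)_{k_s+j-i}\,b^{(s)}\in F_{m+|u^{(s)}|+|b^{(s)}|}.
\]
The remaining $s-1$ modes carry this space into $F_{m+|b|}$.
\end{proof}

The second and third uses give the following criterion.

\begin{prop}\label{pcrit}
Suppose that $U$ generates $V$. Then $F^U$ is a good filtration if and
only if
\begin{equation}\label{ehyp}
u_iv\in F^U_{|u|+|v|-1}\quad\text{for all generators $u,v$ and all $i\ge0$.}
\end{equation}
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, let $a\in F_m$ and consider the two
statements
\begin{align}
u_ia&\in F_{m+|u|-1}&&\text{for all generators $u$ and all $i\ge0$,}
\label{eP}\\
a_jF_n&\subset F_{m+n-1}&&\text{for all $n\in\Z$ and all $j\ge0$.}
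\label{eQ}
\end{align}
The first implies the second. Indeed, for $j\ge0$ the first term on the
right of (\ref{ekey}) vanishes, and the other terms lie in $F_{m+|b|-1}$
by (\ref{eP}), Lemma \ref{lmult} and (\ref{eobvious}).

By (\ref{ehyp}), every generator $a$ satisfies (\ref{eP}) with $m=|a|$,
and so it satisfies (\ref{eQ}). But (\ref{eQ}) for all generators says
precisely that (\ref{eP}) holds for all $m$ and all $a\in F_m$. Therefore
(\ref{eQ}) holds for all $m$ and all $a\in F_m$. Together with Lemma
\ref{lmult}, this is (\ref{egood}).
\end{proof}

Choose a basis of each $U_m$, and any total order on the negative modes
of the basis vectors. Call a negative word in the basis vectors
{\em ordered} if its modes are nonincreasing from left to right. We can
now prove the main theorem.

\begin{thm}\label{tmain}
Let $V$ be a vertex algebra.

{\rm(1)} Suppose that $U$ generates $V$, that $U_m=0$ for $m<0$, and that
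{\rm(\ref{ehyp})} holds. The last condition is satisfied in particular if
\begin{equation}\label{eLi}
u_iv\in E^U_{m+n-1}\qquad(u\in U_m,\ v\in U_n,\ i\ge0).
\end{equation}
Then $E^U=F^U$, and this is a good filtration. Moreover, $E^U_n$ is
spanned by the ordered words of degree at most $n$. In particular, $U$
strongly generates $V$.

{\rm(2)} Every good filtration $E$ with $E_{-1}=0$ equals $E^U$ for a
generating family $\{U_m\}_{m\ge0}$ which satisfies {\rm(\ref{eLi})} and
whose sum is direct. If $E_0=\C\vac$, one may take $U_0=0$.
\end{thm}

\begin{proof}
(1) By Proposition \ref{pcrit}, $F=F^U$ is good. Consider a word of
degree at most $n$. If it contains a nonnegative mode, it lies in
$F_{n-1}$ by (\ref{egood}). Exchanging two adjacent modes changes it by
an element of $F_{n-1}$, by (\ref{ecomm}) and (\ref{egood}). Words are
multilinear in their generators, so $F_n=P_n+F_{n-1}$, where $P_n$ is the
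span of the ordered words of degree at most $n$. Since $F_{-1}=0$ and
$P_{n-1}\subset P_n$, we obtain $F_n=P_n\subset E^U_n\subset F_n$.

(2) Choose complements $E_0=\C\vac\oplus U_0$ and
$E_m=E_{m-1}\oplus U_m$ for $m\ge1$, and put $U_m=0$ for $m<0$. For
$n\ge0$, (\ref{eobvious}) and (\ref{emin}) give
\[
E_n=\C\vac\oplus U_0\oplus\cdots\oplus U_n\subset E^U_n\subset F^U_n
\subset E_n.
\]
For $n<0$ all these spaces are zero. Thus $E=E^U$, the family $U$
generates $V$, and (\ref{eLi}) follows from (\ref{egood}).
\end{proof}

\begin{rem}
Theorems 4.6 and 4.8 of [Li1] are the case of Theorem \ref{tmain} in
which $U_0=0$, the sum of the $U_m$ is direct, and (\ref{eLi}) is
assumed. The induction in [Li1] needs positive degrees, because removing
a generator from a word must lower the degree. Induction on length has no
such requirement. Proposition \ref{pcrit} even allows negative degrees,
and it then accounts for every good filtration $E$: taking $U_m=E_m$
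gives $F^U=E$, by (\ref{eobvious}) and (\ref{emin}).
\end{rem}

\section{The canonical filtration of a graded vertex algebra}

In this section $V=\coprod_{n\in\N}V_{(n)}$ is an $\N$-graded vertex
algebra with $V_{(0)}=\C\vac$. Thus, with $V_{(n)}=0$ for $n<0$,
\begin{equation}\label{ewt}
a_jV_{(n)}\subset V_{(m+n-j-1)}\qquad(a\in V_{(m)},\ j\in\Z).
\end{equation}
Vectors in $V_{(n)}$ are said to have {\em weight} $n$. Put
$V_+=\coprod_{n\ge1}V_{(n)}$ and
\[
C_1(V)=\operatorname{span}\{a_{-1}b\mid a,b\in V_+\}+\D V,
\]
a graded subspace of $V_+$. We identify a graded subspace $U$ with the
family $U_m=U\cap V_{(m)}$.

The equivalence of (a)--(d) below is Theorem 4.11 of [Li1], where the
part concerning (b), (c) and (d) is taken from [KL1]. Adding (e) lets us
prove everything in one cycle of implications.

\begin{thm}\label{tequiv}
For a graded subspace $U$ of $V_+$, the following are equivalent:

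{\rm(a)} $U$ generates $V$ and satisfies {\rm(\ref{eLi})}.

{\rm(b)} $U$ strongly generates $V$.

{\rm(c)} $V_+=U+C_1(V)$.

{\rm(d)} For any homogeneous basis of $U$ and any total order on its
negative modes, the ordered words span $V$.

{\rm(e)} $V_{(n)}\subset F^U_n$ for all $n$.

\noindent When they hold, $E^U=F^U$ is a good filtration and
$V_{(0)}+\cdots+V_{(n)}\subset E^U_n$.
\end{thm}

\begin{proof}
Theorem \ref{tmain} shows that (a) implies (d), and (d) clearly implies
(b).

Assume (b). Then $V_+$ is spanned by the negative words of positive
length. By (\ref{eD}), such a word has the form
$u_{-k-1}b=\frac{1}{k!}(\D^ku)_{-1}b$ with $u\in U$, $k\ge0$, and either
$b\in V_+$ or $b=\vac$. It lies in $C_1(V)$ if $b\in V_+$, and in
$U+\D V$ if $b=\vac$. This proves (c).

Assume (c). For $n\ge1$, the space $V_{(n)}$ is spanned by $U_n$, by
$\D V_{(n-1)}$, and by the vectors $a_{-1}b$ with $a\in V_{(p)}$,
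$b\in V_{(n-p)}$ and $0<p<n$. Since $V_{(0)}=\C\vac\subset F^U_0$ and
$\D a=a_{-2}\vac$, Lemma \ref{lmult} gives (e) by induction on $n$.

Assume (e). Then $U$ generates $V$, and for $u\in U_m$, $v\in U_n$ and
$i\ge0$,
\[
u_iv\in V_{(m+n-i-1)}\subset F^U_{m+n-1}.
\]
By Theorem \ref{tmain}, $E^U=F^U$ is good. This gives (a) and the final
assertions.
\end{proof}

The subspace $U=V_+$ satisfies (c), so $G=E^{V_+}=F^{V_+}$ is a good
filtration with $V_{(n)}\subset G_n$. The following is Theorem 4.14 of
[Li1].

\begin{thm}\label{tcan}
If $E$ is a good filtration with $V_{(n)}\subset E_n$ for all $n$, then
$G_n\subset E_n$ for all $n$. Thus $G$ is the unique finest such
filtration. Furthermore, $E^U=G$ for every graded subspace $U\subset V_+$
that strongly generates $V$.
\end{thm}

\begin{proof}
The first assertion is (\ref{emin}). By Theorem \ref{tequiv} it applies
to $E=E^U$, giving $G_n\subset E^U_n$. The reverse inclusion holds
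because $U\subset V_+$.
\end{proof}

\begin{rem}
Arakawa [A] observed that the canonical filtration does not require
$V_{(0)}=\C\vac$. This is also visible here. Assume only
$\vac\in V_{(0)}$, and let $U$ be any graded subspace of $V$. By
(\ref{ewt}), the degree of a negative word is at most its weight, so (b)
implies (e) directly. Hence Theorem \ref{tequiv} without (c), and Theorem
\ref{tcan}, remain true with $V$ in place of $V_+$.
\end{rem}

\begin{thebibliography}{BDK}

\bibitem[A]{A} T. Arakawa, A remark on the $C_2$-cofiniteness condition
on vertex algebras, {\em Math. Z.} {\bf 270} (2012), 559--575;
arXiv:1004.1492.

\bibitem[BDK]{BDK} B. Bakalov, A. De Sole and V. G. Kac, Computation of
cohomology of vertex algebras, arXiv:2002.03612.

\bibitem[BK]{BK} B. Bakalov and V. G. Kac, Field algebras,
{\em Int. Math. Res. Not.} (2003), no. 3, 123--159.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, Kac-Moody algebras, and
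the Monster, {\em Proc. Natl. Acad. Sci. USA} {\bf 83} (1986),
3068--3071.

\bibitem[DK]{DK} A. De Sole and V. G. Kac, Freely generated vertex
algebras and non-linear Lie conformal algebras, {\em Commun. Math. Phys.}
{\bf 254} (2005), 659--694; arXiv:math-ph/0312042.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and
Algebraic Curves}, Math. Surveys Monogr. 88, Amer. Math. Soc., 2001.

\bibitem[K]{K} V. G. Kac, {\em Vertex Algebras for Beginners}, 2nd ed.,
Univ. Lecture Ser. 10, Amer. Math. Soc., 1998.

\bibitem[KL1]{KL1} M. Karel and H. Li, Certain generating subspaces for
vertex operator algebras, {\em J. Algebra} {\bf 217} (1999), 393--421.

\bibitem[KL2]{KL2} M. Karel and H. Li, Some quantum vertex algebras of
Zamolodchikov-Faddeev type, arXiv:0801.2901.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex
Operator Algebras and Their Representations}, Progr. Math. 227,
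Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Vertex algebras and vertex Poisson algebras,
{\em Commun. Contemp. Math.} {\bf 6} (2004), 61--110;
arXiv:math/0209310.

\bibitem[Li2]{Li2} H. Li, Abelianizing vertex algebras,
{\em Commun. Math. Phys.} {\bf 259} (2005), 391--411;
arXiv:math/0409140.

\bibitem[Li3]{Li3} H. Li, Constructing quantum vertex algebras,
{\em Internat. J. Math.} {\bf 17} (2006), 441--476; arXiv:math/0505293.

\bibitem[P]{P} M. Primc, Vertex algebras generated by Lie algebras,
{\em J. Pure Appl. Algebra} {\bf 135} (1999), 253--293.

\bibitem[R]{R} M. Rosellen, {\em A Course in Vertex Algebra},
arXiv:math/0607270.

\end{thebibliography}
\end{document}
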